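\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\core}{\mathfrak c}
\newcommand{\s}{\mathfrak s}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tg}{\tilde g}
\newcommand{\ks}{s^{(k)}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Limit shapes for the Plancherel measure of affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use affine set-valued tableaux to place the $k$-Plancherel measure in a
one-parameter family of growth processes on cores, and we prove that the whole
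family has one limit shape. This settles the limit shape conjecture of Linusson
and \"Ozdemir. For the $k$-Plancherel measure our estimate is uniform in $k$ and
gives Rost's parabola whenever $k\to\infty$ and $n/k^2\to\infty$. We also
compute the Gaussian fluctuations and the stationary law of the underlying
finite Markov chain.
\end{abstract}

\maketitle

\section{Introduction and background}

The Pieri rule turns a positive specialization of the Schur functions into a
randomly growing partition. Its affine analogs do the same for cores, but there
is no hook formula with which to find the typical shape. Here we find it from
the Pieri rule for affine set-valued tableaux.

\subsection{Plancherel measure}

Under $h_j\mapsto1/j!$, the identity $h_1^n=\sum_\lambda f^\lambda s_\lambda$
says that $(f^\lambda)^2/n!$ is a probability measure on partitions of $n$.
Logan and Shepp \cite{LoSh} and Vershik and Kerov \cite{VK} found its limit
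shape. Kerov \cite{Ke} showed that Chebyshev polynomials split the fluctuations
into independent Gaussians. Partitions that grow by adding every corner at the
same rate have a different shape. Rotated by $45^\circ$, it is Rost's parabola
\cite{Ro},
\[
\Omega_\infty(u)=\tfrac12(1+u^2)\ \text{ for }|u|\le1,\qquad
\Omega_\infty(u)=|u|\ \text{ otherwise}.
\]

\subsection{Random cores}

Fix $k\ge1$ and let $N=k+1$. Lam \cite{Lam} grew an $N$-core by repeatedly
adding all corners of a uniformly chosen residue. He conjectured, and Ayyer and
Linusson \cite{AL} proved, that the limit shape is the polygon
\begin{equation}\label{polygon}
\Omega_k(u)=\frac1N\sum_{a=1}^N|u-y_a|,\qquad y_a=\frac{N+1-2a}{N}.
\end{equation}
Note that $0\le\Omega_\infty-\Omega_k\le1/(2N^2)$.

\subsection{$k$-Plancherel measure}

The $N$-cores are indexed by partitions $\lambda$ with parts at most $k$.
Affine insertion \cite{LLMS} shows that
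\begin{equation}\label{kplanch}
\PP_n(\lambda)=\frac{w_\lambda\,d_\lambda}{n!},\qquad|\lambda|=n,
\end{equation}
is a probability measure, where $w_\lambda$ counts standard $k$-tableaux and
$d_\lambda$ counts standard strong marked tableaux. It is the Plancherel measure
when $k\ge n$. Linusson and \"Ozdemir \cite{LO} studied a growth process with
these marginals and reduced its behavior to a Markov chain with $k!$ states.
They conjectured that, for fixed $k$ and $n\to\infty$, the core approaches a
shape close to Rost's, in contrast with the classical case.

\subsection{Affine Plancherel--Hecke measures}

Morse \cite{Mo} extended $k$-tableaux to affine set-valued tableaux by allowing
a letter to enter cells that are already filled, and she proved that these
tableaux obey a Pieri rule. Giving weight $\beta$ to each such letter, we obtain
growth processes with marginals $\PP^\beta_n$ for $0\le\beta<1/k$. The case
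$\beta=0$ is \eqref{kplanch}, and $\beta=1/N$ is a Doob transform of Lam's
alcove walk. We prove that the limit shape is $\Omega_k$ for every $\beta$
(Theorem~\ref{lln}). This settles the conjecture and explains why Lam's polygon
appears in it.

For $\beta=0$ we can also let $k$ vary. If $\omega_\lambda$ is the boundary of
the core and $\sigma=3Nn/(N^2-1)$, then
\begin{equation}\label{introunif}
\PP_n\Bigl(\sup_u\bigl|\sigma^{-1}\omega_\lambda(\sigma u)-\Omega_k(u)\bigr|
>\delta\Bigr)\le e^{CN^2-cn},
\end{equation}
where $C,c>0$ depend only on $\delta$ (Theorem~\ref{uniform}). Thus Rost's
parabola is the limit shape whenever $k\to\infty$ and $n/k^2\to\infty$. The
scale $k^2$ is optimal, since the classical shape persists for
$n\le(\frac1{16}-\varepsilon)k^2$. We do not determine the shape when $n/k^2$
has a finite limit larger than $1/16$.

For fixed $k$ we prove a central limit theorem (Theorem~\ref{clt}). At $\beta=0$
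it is an analog of Kerov's theorem: the discrete Chebyshev polynomials of
degrees $r=2,\dots,k$ give independent Gaussians with variances
\begin{equation}\label{introvar}
\frac{3r}{4r^2-1}\prod_{j=2}^r(N^2-j^2).
\end{equation}
We also find a product formula for the normalizing constant of the finite Markov
chain (Theorem~\ref{stationary}).

\subsection{Related work}

The closest earlier work is that of Lecouvey and Tarrago \cite{LT}. For fixed
$k$ they classify the alcove walks arising from nonnegative specializations of
$k$-Schur functions, and they give a rational expression for the drift in terms
of all $k!$ states. The symmetry and the primitive element used in
\S\ref{finite} come from their paper. Our approach differs in that we perturb the
specialization, and then need the values of only $k$ rectangular Schur
functions.

The description of positivity through these $k$ functions goes back to Rietsch
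\cite{Ri}. Their connection with the Toda lattice is developed in \cite{Ko,LS}
and, for $K$-theory, in \cite{IIM}. Their expansion in
Proposition~\ref{minors} uses an identity of Stanley \cite{St} and is a
hypergeometric tau function in the sense of \cite{OS}. The specialization we use
is the one behind the Plancherel--Hecke measure of Thomas and Yong
\cite{TY,Ye}, which accounts for our terminology.

\section{Definitions}

\subsection{Cores}

A cell $\square$ in row $i$ and column $j$ has content $c(\square)=j-i$ and
residue $j-i\bmod N$. Let $H(\lambda)$ be the product of the hook lengths of
$\lambda$, and let $\lambda'$ be its conjugate. A \emph{core} is a partition
with no hook of length $N$. Counting the hooks of length at most $k$ in each row
gives a bijection from cores to the set $\mathcal P^k$ of partitions with parts
at most $k$ \cite{LM1}. We denote its inverse by $\core$.

No core has both an addable and a removable corner of the same residue. The
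operator $\s_j$ adds all addable corners of residue $j$. We write
$\lambda\to\mu$ if $\core(\mu)=\s_j\core(\lambda)\ne\core(\lambda)$ for some
$j$. These relations generate the \emph{weak order}. Let $\des(\lambda)$ be the
number of residues of removable corners of $\core(\lambda)$.

The integers $\core(\lambda)_j-j$, $j\ge1$, are \emph{beads}, and all other
integers are \emph{gaps}. If $p$ is a bead, then so is $p-N$. Let
$z_1>\dots>z_N$ be the smallest gaps of the $N$ residue classes, and define
$x=x(\lambda)$ by
\[
x_a=\frac{z_a}N-\frac{N-1}{2N}.
\]
This vector lies in the space $V\subset\mathbb R^N$ of vectors with sum zero.
We write $\ip{\,,}$ for the usual scalar product on $\mathbb R^N$. The rotated
boundary of the core is the graph of the function $\omega_\lambda$ that
interpolates linearly the values
\[
\omega_\lambda(u)=\#\{\text{beads}\ge u\}+\#\{\text{gaps}<u\},
\qquad u\in\mathbb Z.
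\]

\begin{property}\label{abacus}
For $\lambda\in\mathcal P^k$, $1\le b\le N$ and $m>0$, we have
$\lambda'_{N+1-b}=\sum_{a<b}\fl{x_a-x_b}$ and
\begin{equation}\label{profile}
\sup_u\Bigl|\frac{\omega_\lambda(Nmu)}{Nm}-\Omega_k(u)\Bigr|
\le\frac1m+\frac1N\sum_a\Bigl|\frac{x_a}m-y_a\Bigr|.
\end{equation}
\end{property}

\begin{proof}
The part of $\lambda$ attached to a bead $p$ counts the gaps between $p-N$ and
$p$, so it equals $\#\{a:z_a<p\}$. Hence $\lambda'_{N+1-b}$ is the number of
beads larger than $z_b$. Counting them by residue gives the first claim.

For an integer $u$, the class of $z_a$ contributes $|\fl{(z_a-u)/N}|$ to
$\omega_\lambda(u)$, and this is within $1/2$ of $|x_a-u/N|$. Therefore
$|\omega_\lambda(u)-\sum_a|x_a-u/N||\le N$ for all real $u$. Rescaling gives
\eqref{profile}.
\end{proof}

\subsection{Alcoves}

We identify $V$ with $\mathbb R^N/\mathbb R(1,\dots,1)$. The hyperplanes
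$x_a-x_b\in\mathbb Z$ cut $V$ into alcoves, and an alcove is \emph{dominant} if
$x_1>\dots>x_N$ on it. We use the standard dictionary
\cite{BB,LM1,LT}. The point $x(\lambda)$ is the barycenter of a dominant alcove
$A_\lambda$, and each dominant alcove occurs once. We have $\lambda\to\mu$ when
$A_\mu$ is reached from $A_\lambda$ by crossing one wall so that some
$\fl{x_a-x_b}$, $a<b$, increases. Weak order is the entrywise order on these
integers. Containment of cores is the restriction of \emph{Bruhat order}, in
which an alcove is lowered by reflection in any hyperplane that separates it
from $A_\emptyset$.

For $1\le i\le k$, let $R_i$ be the rectangle with $i$ rows and $N-i$ columns.
Set $\varpi_i=(1^i,0^{N-i})$ and $\varrho=\sum_i\varpi_i$. By
Property~\ref{abacus}, $A_{\lambda\cup R_i}=A_\lambda+\varpi_i$, where $\cup$ is
the union of parts. Thus $\lambda$ is the union of
$a_i(\lambda)=\fl{x_i-x_{i+1}}$ copies of each $R_i$ and an \emph{irreducible}
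partition $\bar\lambda$, in which each part $N-i$ occurs fewer than $i$ times.
The set $\mathcal I$ of irreducible partitions has $k!$ elements. It carries the
involution
\[
A_{\lambda^*}=\varrho-A_\lambda,
\]
which replaces the multiplicity $p$ of the part $N-i$ by $i-1-p$.

Since $\fl{x_a}-\fl{x_b}\ge\fl{x_a-x_b}$, every $\lambda$ lies weakly below a
union of rectangles, namely the partition $\lambda^+$ defined by
\begin{equation}\label{plus}
A_{\lambda^+}=(\fl{x_1},\dots,\fl{x_N})+A_\emptyset.
\end{equation}

Write $\nu\preceq\lambda$ if $A_\nu\le A_\lambda$ and every alcove in the Bruhat
interval between them is dominant. By a theorem of Deodhar
\cite[\S2.7]{BB}, the M\"obius function of containment of cores equals
$(-1)^{|\lambda|-|\nu|}$ if $\nu\preceq\lambda$ and vanishes otherwise.

\begin{lemma}\label{full}
If $\nu\preceq\lambda$, then $|x_a(\lambda)-x_a(\nu)|\le\binom N2$ for all $a$.
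\end{lemma}

\begin{proof}
Let $A'<A$ be alcoves of the interval that are exchanged by reflection in
$x_a-x_b=j$, where $a<b$. Let $p$ be the value of $\fl{x_a-x_b}$ on $A$, so that
$j\le p$. We claim that $j=p$.

Reflections in the hyperplanes $x_a-x_b\in\mathbb Z$ carry $A$ to exactly one
alcove $A(q)$ with $\fl{x_a-x_b}=q$, for each integer $q$. If $q-q'$ is odd and
$|q|>|q'|$, then a single reflection shows that $A(q)>A(q')$. Now
$A'=A(2j-p-1)$, and $2j-p-1\ge0$ by dominance. If $j<p$, then $p\ge3$ and
\[
A=A(p)>A(1-p)>A(p-2)>A'.
\]
This is impossible, because $A(1-p)$ is not dominant.

By the claim, at most $\binom N2$ reflections send $A_\lambda$ into the
interval. Deodhar's inequality \cite{Dy} says that the number of such
reflections is at least the length of the interval. Finally, the claim shows
that each cover in the interval changes each coordinate by less than $1$.
\end{proof}

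\subsection{Affine set-valued tableaux}

A standard affine set-valued tableau of degree $n$ \cite{Mo} is built from the
empty core in $n$ steps. At step $t$ we choose a residue $j$ for which the
current core has an addable or a removable corner, apply $\s_j$, and write $t$
in all removable corners of residue $j$. Let $e_\lambda(n)$ count these tableaux
of shape $\core(\lambda)$. Then $e_\lambda(|\lambda|)=w_\lambda$.

Attached to them is the basis $g^{(k)}_\lambda$ of $K$-$k$-Schur functions for
$\Lambda^{(k)}=\mathbb Z[h_1,\dots,h_k]$. Let $\tg^{(k)}_\lambda$ be the sum of
$g^{(k)}_\nu$ over $\core(\nu)\subseteq\core(\lambda)$. We quote the following
facts.
\begin{enumerate}
\item[(K1)] The top component of $g^{(k)}_\lambda$ is the $k$-Schur function
$\ks_\lambda$, and Morse's Pieri rule \cite{Mo} gives
$h_1g^{(k)}_\lambda=\sum_{\lambda\to\mu}g^{(k)}_\mu-\des(\lambda)g^{(k)}_\lambda$.
\item[(K2)] $\tg^{(k)}_{\lambda\cup R_i}=\tg^{(k)}_{R_i}\,\tg^{(k)}_\lambda$
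\cite{Ta}.
\item[(K3)] If $\lambda\subseteq R_i$ for some $i$, then $g^{(k)}_\lambda$ is the
dual stable Grothendieck polynomial of shape $\lambda$ \cite{BMS}.
\item[(K4)] The $\ks_\lambda$ form a $\mathbb Z$-basis of $\Lambda^{(k)}$
\cite{LM2}, and $h_j\mapsto1/j!$ sends $\ks_\lambda$ to
$d_\lambda/|\lambda|!>0$ \cite{LLMS}.
\end{enumerate}

For a parameter $\beta$, define $g_\lambda$ and $\tg_\lambda$ by multiplying the
degree $d$ components of $g^{(k)}_\lambda$ and $\tg^{(k)}_\lambda$ by
$(-\beta)^{|\lambda|-d}$. Both reduce to $\ks_\lambda$ at $\beta=0$. Put
$\tau_i=\tg_{R_i}$. Iterating (K1) and (K2) gives
\begin{equation}\label{iterate}
h_1^n=\sum_\lambda\beta^{\,n-|\lambda|}e_\lambda(n)\,g_\lambda,
\qquad
\tg_\lambda=\tg_{\bar\lambda}\prod_i\tau_i^{a_i(\lambda)}.
\end{equation}

\begin{property}\label{closed}
The function $\tau_i$ is the Schur function $s_{R_i}$ with $i$ additional
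variables set equal to $-\beta$. Moreover,
\begin{equation}\label{closedeq}
h_1\tg_\lambda=\sum_{\lambda\to\mu}(\tg_\mu+\beta\tg_\lambda),
\qquad
g_\lambda=\sum_{\nu\preceq\lambda}\beta^{|\lambda|-|\nu|}\,\tg_\nu.
\end{equation}
\end{property}

\begin{proof}
By homogeneity we may take $\beta=-1$. We use (K3) and two descriptions of dual
Grothendieck polynomials from \cite{LP}. The one by reverse plane partitions
shows that $\sum_{\nu\subseteq R_i}g_\nu$ is $g_{R_i}$ with one additional
variable equal to $1$. The one by elegant fillings shows that $g_{R_i}$ is
$s_{R_i}$ with $i-1$ additional variables equal to $1$. This gives the first
claim. The last identity is M\"obius inversion.

The remaining identity is a case of the Pieri rule in \cite{Ta}. To check it,
split (K1) into one operator for each residue $j$. This operator kills
$g_\nu+g_\mu$ when $\nu\to\mu$ adds residue $j$, and it kills $g_\nu$ when
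$\core(\nu)$ has no addable or removable corner of residue $j$. Adding and
removing corners of residue $j$ both preserve containment. The operator therefore
sends $\tg_\lambda$ to the sum of $g_\nu$ over the cores contained in
$\s_j\core(\lambda)$ but not in $\core(\lambda)$. Now sum over $j$.
\end{proof}

\section{Affine Plancherel--Hecke measures}

Let $0\le\beta<1/k$. For $\xi\in\mathbb R^k$, we write $f(\xi)$ for the value of
a symmetric function $f$ under the specialization
\[
\sum_{j\ge0}h_jz^j\longmapsto
(1+\beta z)^{1/\beta}\exp\Bigl(\sum_{r=1}^k\xi_rz^r\Bigr).
\]
The first factor means $e^z$ at $\beta=0$. Note that $h_1(\xi)=1+\xi_1$.

\subsection{Rectangles}

Set
\[
b_a=\frac{a(N-a)}{1-\beta(N-a)}\quad(1\le a\le k),\qquad
v=\frac1{b_1+\dots+b_k},
\]
and let $b_a=0$ for all other integers $a$. Let $B$ and $S$ be the $N\times N$
matrices whose nonzero entries are $B_{a,a+1}=b_a$ and $S_{a+1,a}=1$, and put
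$L=e^{-S}Be^S$. We denote the leading principal minor of order $i$ by
$\Delta_i$.

\begin{proposition}\label{minors}
We have $\tau_i(0)>0$ and
$\tau_i(\xi)/\tau_i(0)=\Delta_i\bigl(\exp\sum_r\xi_rL^r\bigr)$.
\end{proposition}

\begin{proof}
Let $s_\eta'$ and $s_\eta''$ be the values of $s_\eta$ for the series
$(1+\beta z)^{1/\beta-i}$ and $\exp(\sum\xi_rz^r)$, respectively. For
$\nu\subseteq R_i$, let $\nu^\vee$ be its rotated complement in $R_i$. By
Property~\ref{closed} and the hook-content formula,
\[
\tau_i(\xi)=\sum_{\nu\subseteq R_i}s'_{\nu^\vee}\,s''_\nu,\qquad
s'_\eta=\frac1{H(\eta)}\prod_{\square\in\eta}\bigl(1-\beta(i+c(\square))\bigr).
\]
Since $i+c(\square)\le k$ on $R_i$, we get $\tau_i(0)=s'_{R_i}>0$.

A cell of content $c$ in $\nu$ corresponds to a cell of content $N-2i-c$ in
$R_i/\nu^\vee$. Applying the hook-content formula to
$s_{\nu^\vee}(1^i)=s_\nu(1^i)$ and $s_{R_i}(1^i)=1$ gives
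\[
\frac{H(R_i)}{H(\nu^\vee)}
=\frac1{H(\nu)}\prod_{\square\in\nu}(i+c(\square))(N-i-c(\square)).
\]
Therefore
\[
\frac{\tau_i(\xi)}{\tau_i(0)}
=\sum_{\nu\subseteq R_i}\frac{s''_\nu}{H(\nu)}
\prod_{\square\in\nu}b_{i+c(\square)}.
\]
By the Jacobi--Trudi formula, this is the Cauchy--Binet expansion of
$\Delta_i(\exp(\sum\xi_rB^r)\,e^S)$, with $\nu$ indexing the subset
$\{i+1-a+\nu_a:1\le a\le i\}$. Left multiplication by the lower unitriangular
matrix $e^{-S}$ does not change $\Delta_i$.
\end{proof}

\subsection{Definition}

The functions $g_\lambda$ have terms of both signs, so their positivity needs an
argument.

\begin{lemma}\label{positive}
Suppose that $(\beta,\xi)$ is joined to $(0,0)$ by a path in
$[0,1/k)\times\mathbb R^k$ along which all $\tau_i$ are positive. Then
$\tg_\lambda(\xi)>0$ and $g_\lambda(\xi)>0$ for all $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{iterate}, the signs of the $\tg_\lambda$ are determined by finitely
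many continuous functions, and these are positive at $(0,0)$ by (K4). Suppose
there is a first point of the path where some $\tg_\lambda$ vanishes. All
$\tg_\mu$ are nonnegative there, so \eqref{closedeq} forces $\tg_\mu=0$ whenever
$\lambda\to\mu$. By iteration $\tg_{\lambda^+}=0$. But $\tg_{\lambda^+}$ is a
monomial in the $\tau_i$, a contradiction. The claim for $g_\lambda$ now follows
from \eqref{closedeq}.
\end{proof}

By Proposition~\ref{minors}, the lemma applies to every $\beta\in[0,1/k)$ and
all sufficiently small $\xi$.

\begin{definition}
The affine Plancherel--Hecke process starts at $\emptyset$. From $\lambda$ it
moves to each $\mu$ with $\lambda\to\mu$ with probability
$g_\mu(0)/g_\lambda(0)$, and it stays at $\lambda$ with probability
$\beta\des(\lambda)$.
\end{definition}

These probabilities sum to $1$ by (K1). The law at time $n$ is
\[
\PP^\beta_n(\lambda)=\beta^{\,n-|\lambda|}e_\lambda(n)\,g_\lambda(0),
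\]
and $\PP^0_n$ is the $k$-Plancherel measure by (K4). Specializing
\eqref{iterate} at $\xi$ gives the identity on which our estimates rest:
\begin{equation}\label{tilt}
\EE^\beta_n\Bigl[\frac{g_\lambda(\xi)}{g_\lambda(0)}\Bigr]=(1+\xi_1)^n.
\end{equation}

\begin{remark}
When $\beta=1/N$ we have $\tau_i(0)=N^{-|R_i|}$. By \eqref{closedeq} and
Lemma~\ref{full}, the function $N^{|\lambda|}g_\lambda(0)$ is then bounded. Our
process is the Doob transform, by this function, of the walk of \cite{Lam}
driven by uniformly random $0$-Hecke generators and killed when it leaves the
dominant chamber.
\end{remark}

\section{Limit shape and fluctuations}

\subsection{Perturbing the rectangles}

Put $\tau_0=\tau_N=1$. When all $\tau_i(\xi)$ are positive, define
$\varphi(\xi)\in V$ by
\[
\varphi_a(\xi)=\log\frac{\tau_a(\xi)}{\tau_a(0)}
-\log\frac{\tau_{a-1}(\xi)}{\tau_{a-1}(0)}.
\]
Let $\nabla f(a)=f(a)-f(a-1)$, and for $r\ge1$ set
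\[
W_r(a)=b_ab_{a+1}\cdots b_{a+r-1},\qquad T_r=\frac1{r!}\nabla^rW_r.
\]
Since $W_r$ is supported in $[1,N-r]$, we may regard $T_r$ as a vector in
$\mathbb R^N$. It vanishes for $r>k$. We also put $T_0=(1,\dots,1)$.

\begin{property}\label{cheb}
The vector $T_r$ is orthogonal to all polynomials in $a$ of degree less than
$r$, and $T_1,\dots,T_k$ is a basis of $V$. If $\beta=0$, then $T_r$ is given by
a polynomial of degree $r$ with leading coefficient $(-1)^r\binom{2r}r$, and
\[
\ip{T_r,T_s}=\delta_{rs}\,\frac N{2r+1}\prod_{j=1}^r(N^2-j^2).
\]
\end{property}

\begin{proof}
Summation by parts gives $\ip{T_r,a^j}=0$ for $j<r$ and
$\ip{T_r,a^r}=(-1)^r\sum_aW_r(a)$. The last sum is positive for $r\le k$, which
proves the first two claims. If $\beta=0$, then for $1-r\le a\le N$ we have
\begin{equation}\label{rodrigues}
W_r(a)=\prod_{j=0}^{r-1}(a+j)(N-a-j).
\end{equation}
This gives the degree and the leading coefficient, and hence orthogonality. The
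norm follows from $\sum_aW_r(a)=r!^2\binom{N+r}{2r+1}$.
\end{proof}

At $\beta=0$ the $T_r$ are thus the discrete Chebyshev polynomials.

\begin{proposition}\label{taylor}
As $\xi\to0$, we have $\varphi(\xi)=\sum_r\xi_rT_r+O(|\xi|^2)$ and
\[
\ip{\varrho,\varphi(\xi)}=\frac{\xi_1}v
-\frac12\sum_{r,s}\frac{rs\,\ip{T_r,T_s}}{(r+s)(r+s-1)}\,\xi_r\xi_s+O(|\xi|^3).
\]
\end{proposition}

\begin{proof}
Let $X=\sum_r\xi_rL^r$. Then
\begin{equation}\label{logdet}
\varphi_1+\dots+\varphi_i=\log\Delta_i(e^X)
=\sum_{a\le i}X_{aa}+\frac12\sum_{a\le i<b}X_{ab}X_{ba}+O(|\xi|^3).
\end{equation}
Multiplying out $L^r=e^{-S}B^re^S$, we find that
\[
(L^r)_{a,a+d}=\frac{\nabla^{r-d}W_r(a)}{(r-d)!}\qquad(d\le r),
\]
and that the entries with $d>r$ vanish. In particular $(L^r)_{aa}=T_r(a)$, which
is the first claim.

We obtain $\ip{\varrho,\varphi}$ by summing \eqref{logdet} over $i$. The
coefficient of $\xi_r$ is $\sum_a(N-a)T_r(a)$. This equals $\sum_ab_a=1/v$ for
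$r=1$, and it vanishes for $r\ge2$ by Property~\ref{cheb}.

The quadratic part is $\frac12\sum_{d\ge1}d\sum_aX_{a,a+d}X_{a+d,a}$. For
$1\le d\le r$, the function $\nabla^{r-d}W_r$ is supported in $[1,N-d]$. We may
therefore extend the sum to all integers $a$ and sum by parts $d$ times:
\[
\sum_a(L^r)_{a,a+d}(L^s)_{a+d,a}
=(-1)^d\frac{r!\,s!}{(r-d)!\,(s+d)!}\,\ip{T_r,T_s}.
\]
It remains to note that
\[
\sum_{d\ge1}(-1)^dd\binom{r+s}{r-d}
=[z^r]\,\frac{-z\,(1+z)^{r+s}}{(1+z)^2}=-\binom{r+s-2}{r-1},
\]
and to divide by $\binom{r+s}r$.
\end{proof}

\subsection{Limit theorems}

From now on let $m=vNn/2$, so that $my=vn\varrho$ in $V$. Define a quadratic
form $Q$ on $V$ by
\[
Q\Bigl(\sum_{r=1}^k\xi_rT_r\Bigr)=\sum_{r,s}Q_{rs}\xi_r\xi_s,\qquad
Q_{rs}=\frac{v\,rs\,\ip{T_r,T_s}}{(r+s)(r+s-1)}-\delta_{r1}\delta_{s1}.
\]

\begin{proposition}\label{mgf}
Fix $k$ and $\beta$. For $\eta$ in a neighborhood of $0$ in $V$, and uniformly
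in $n$,
\[
\log\EE^\beta_n\,e^{\ip{x-my,\,\eta}}=\frac n2\,Q(\eta)+O(n|\eta|^3+|\eta|).
\]
\end{proposition}

\begin{proof}
By Property~\ref{cheb} and Proposition~\ref{taylor}, $\varphi$ is a local
diffeomorphism at $0$. We may thus write $\eta=\varphi(\xi)$. Since $\mathcal I$
is finite, \eqref{iterate} and Lemma~\ref{positive} give
\[
\tg_\nu(\xi)/\tg_\nu(0)=\exp\bigl(\ip{x(\nu),\eta}+O(|\eta|)\bigr)
\]
uniformly in $\nu$. By \eqref{closedeq}, the ratio $g_\lambda(\xi)/g_\lambda(0)$
is a weighted average of these quantities over $\nu\preceq\lambda$. By
Lemma~\ref{full}, it equals $\exp(\ip{x(\lambda),\eta}+O(|\eta|))$. Now
\eqref{tilt} shows that the left side of our claim is
\[
n\log(1+\xi_1)-vn\ip{\varrho,\varphi(\xi)}+O(|\eta|).
\]
By Proposition~\ref{taylor} the linear terms cancel, and the quadratic terms
give $nQ/2$.
\end{proof}

\begin{theorem}\label{lln}
Fix $k\ge1$ and $0\le\beta<1/k$, and let $\lambda$ be the state of the affine
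Plancherel--Hecke process at time $n$. Almost surely, as $n\to\infty$,
\[
\frac{a_i(\lambda)}n\to v\quad(1\le i\le k),\qquad
\sup_u\Bigl|\frac{\omega_\lambda(Nmu)}{Nm}-\Omega_k(u)\Bigr|\to0.
\]
For the $k$-Plancherel process, every rectangle appears with frequency
$v=1/\binom{k+2}3$.
\end{theorem}

\begin{proof}
By Proposition~\ref{mgf} and Chernoff's bound, the probability that
$|x-my|>\delta n$ is exponentially small in $n$ for each $\delta>0$. The
Borel--Cantelli lemma gives $x/m\to y$ almost surely. The claims follow from
$a_i=\fl{x_i-x_{i+1}}$ and \eqref{profile}.
\end{proof}

\begin{theorem}\label{clt}
Under the same hypotheses, the vector $(n^{-1/2}\ip{x-my,T_r})_{1\le r\le k}$
converges in law to a centered Gaussian vector with covariance $(Q_{rs})$. If
$\beta=0$, its first coordinate vanishes, and the others are independent with
variances \eqref{introvar}.
\end{theorem}

\begin{proof}
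Replacing $\eta$ by $\eta/\sqrt n$ in Proposition~\ref{mgf} shows that the
moment generating functions converge to $e^{Q/2}$. For $\beta=0$, insert
$v=6/(N^3-N)$ and the scalar products from Property~\ref{cheb}.
\end{proof}

\section{The finite Markov chain}\label{finite}

In the rest of the paper $\beta=0$, so that $g_\lambda=\tg_\lambda=\ks_\lambda$
and $\tau_i=s_{R_i}$. By (K4) and \eqref{iterate}, the ring
$\mathcal A=\mathbb Z[\tau_1,\dots,\tau_k]$ is a polynomial ring, and
$\Lambda^{(k)}$ is free over it with basis
$\{\ks_\lambda\}_{\lambda\in\mathcal I}$. Define a matrix $\Phi$ over
$\mathcal A$ by
\[
h_1\ks_\lambda=\sum_{\mu\in\mathcal I}\Phi_{\lambda\mu}\,\ks_\mu.
\]
The irreducible part $\bar\lambda$ of the $k$-Plancherel process is the finite
chain of \cite{LO}. Its transition probabilities are
$\Phi_{\lambda\mu}(0)\ks_\mu(0)/\ks_\lambda(0)$. The chain is irreducible,
because every $\lambda$ lies between $\emptyset$ and $\lambda^+$ in weak order.

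The entry $\Phi_{\lambda\mu}$ is the sum of $\prod_i\tau_i^{p_i}$ over the
translates $A_\mu+\sum_ip_i\varpi_i$ that cover $A_\lambda$. The map
$x\mapsto\varrho+\sum_ip_i\varpi_i-x$ reverses such a cover, and so
\begin{equation}\label{sym}
\Phi_{\lambda\mu}=\Phi_{\mu^*\lambda^*}.
\end{equation}

\begin{proposition}\label{jacobian}
In $\Lambda^{(k)}$ we have
$\sum_{\lambda\in\mathcal I}\ks_\lambda\ks_{\lambda^*}
=\pm\det(\partial\tau_i/\partial h_j)_{i,j=1}^k$.
\end{proposition}

\begin{proof}
By \eqref{sym}, multiplication by $h_1$ is self-adjoint for the
$\mathcal A$-bilinear form $(\ks_\lambda,\ks_\mu)=\delta_{\lambda^*\mu}$. Since
$\Lambda^{(k)}$ is a domain and $\mathcal A$ is integrally closed, the
characteristic polynomial of $\Phi$ is a power of the minimal polynomial of
$h_1$, which has coefficients in $\mathcal A$. The Perron--Frobenius eigenvalue
of $\Phi(0)$ is simple, so this power is $1$. Every element of $\Lambda^{(k)}$
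is therefore a polynomial in $h_1$ over the fraction field of $\mathcal A$, and
is self-adjoint.

It follows that $(f,g)=\epsilon(fg)$, where $\epsilon(f)=(f,1)$. Since the form
is unimodular, $\epsilon$ freely generates the $\Lambda^{(k)}$-module
$\operatorname{Hom}_{\mathcal A}(\Lambda^{(k)},\mathcal A)$. The trace of
multiplication by $f$ is $\epsilon(f\sum_\lambda\ks_\lambda\ks_{\lambda^*})$.

We now use a theorem of Tate \cite[\S2]{dSRS}. For a finite free algebra
presented by $k$ generators and $k$ relations, the dual module has a generator
$\epsilon'$ such that the trace of $f$ is $\epsilon'(Jf)$, where $J$ is the
Jacobian determinant of the relations. Here the generators are the $h_j$, and
the relations express the $\tau_i$ in terms of them. The only units of
$\Lambda^{(k)}$ are $\pm1$, so $\epsilon'=\pm\epsilon$. Comparing the two
formulas for the trace proves the claim.
\end{proof}

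\begin{theorem}\label{stationary}
The stationary law of the finite chain is
\[
\pi(\lambda)=N\prod_{r=1}^k\frac{r!\,H(R_r)}{(2r)!}\;\cdot\;
\frac{d_\lambda\,d_{\lambda^*}}{|\lambda|!\,|\lambda^*|!}.
\]
\end{theorem}

\begin{proof}
By \eqref{sym}, we have
$\sum_\lambda\ks_{\lambda^*}\Phi_{\lambda\mu}=h_1\ks_{\mu^*}$. Hence the weights
$\ks_\lambda(0)\ks_{\lambda^*}(0)$ are stationary. The matrix
$(\partial h_j/\partial\xi_r)$ is unitriangular, so by
Propositions~\ref{taylor} and~\ref{jacobian} their sum is
\[
\bigl|\det(T_r(a))_{r,a=1}^k\bigr|\;\prod_i\tau_i(0).
\]
Adjoin the row $r=0$ and the column $a=N$. Since $T_1,\dots,T_k$ have sum zero,
this multiplies the determinant by $\pm N$. By Property~\ref{cheb} and
Vandermonde's formula, the enlarged determinant is
$\pm\prod_{r=1}^k\binom{2r}r\,r!$. Finally, $\tau_i(0)=1/H(R_i)$.
\end{proof}

Since $\pi(\emptyset)\le1$, we have in particular
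\begin{equation}\label{top}
\frac{\ks_{\emptyset^*}(0)}{\prod_i\tau_i(0)}
\le\prod_{r=1}^k\frac{(2r)!}{r!}\le(2N)^{\binom N2}.
\end{equation}

\section{Uniformity in $k$}

The proof of Proposition~\ref{mgf} depends on $k$ in two places: the comparison
of $\ks_\lambda$ with a product of rectangles, and the size of the allowed
perturbation. We treat these in turn.

\subsection{Comparison with rectangles}

The irreducible part of $\lambda$ can have $\binom N3$ cells, which is too many
to discard. We compare $\lambda$ with $\lambda^+$ instead.

\begin{lemma}\label{compare}
Suppose that $\xi_1=0$ and that $\ks_\mu(\xi)>0$ for all $\mu$. Then for all
$\lambda$,
\[
\frac{\ks_\lambda(\xi)}{\ks_\lambda(0)}
\ge\exp\Bigl(\sum_a\fl{x_a}\,\varphi_a(\xi)-3N^2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $w\in S_N$ have length $\ell$. Macdonald's identity \cite[(6.11)]{Mac} says
that the sum of $i_1\cdots i_\ell$ over the reduced words of $w$ is
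$\ell!\,\mathfrak S_w(1,\dots,1)\ge\ell!$. The number of reduced words is
therefore at least $\ell!/N^\ell\ge N^\ell e^{-N^2}$.

Put $q=\ks_\lambda/\ks_{\lambda^+}$. By \eqref{plus}, it suffices to show that
$q(\xi)\ge e^{-3N^2}q(0)$. Translating both alcoves by $\varrho$ does not change
$q$. After this translation they share an integral vertex $p$ with
$p_1>\dots>p_N$. The $N!$ alcoves around $p$ are dominant and form a copy of the
weak order on $S_N$. Its top is $p+A_\emptyset$, the translate of
$A_{\lambda^+}$, and its bottom is
$p-A_\emptyset=(p-\varrho)+A_{\emptyset^*}$.

Let $\ell=|\lambda^+|-|\lambda|$. We have $h_1(\xi)=h_1(0)=1$, and all terms of
the iterated Pieri rule are positive. Counting the chains from $\lambda$ to the
top, and from the bottom to $\lambda$, we obtain
\[
q(\xi)\ge N^\ell e^{-N^2},\qquad
\frac{\ks_{\emptyset^*}(0)}{\prod_i\tau_i(0)}
\ge N^{\binom N2-\ell}e^{-N^2}\,q(0).
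\]
By \eqref{top}, the second inequality gives $q(0)\le N^\ell e^{2N^2}$.
\end{proof}

\subsection{Toda flows}

We next find a range of perturbations that does not shrink as $k$ grows. The
reason it exists is that $B$ and $S$ generate a copy of $\mathfrak{sl}_2$ when
$\beta=0$.

\begin{proposition}\label{toda}
For each $r\ge2$ there are constants $t_r,C_r>0$ with the following property.
Let $k\ge r$ and $-t_r\le t\le t_r$, and let $\xi$ have the single nonzero
coordinate $\xi_r=tN^{1-r}$. Then all $\tau_i(\xi)$ are positive, and
\[
|\varphi_a(\xi)|\le C_rN,\qquad
|\varphi_a(\xi)-tN^{1-r}T_r(a)|\le C_rNt^2.
\]
\end{proposition}

\begin{proof}
Conjugation by a diagonal matrix preserves principal minors. Choose one that
turns $B/N$ and $S/N$ into matrices $E$ and $F$ with entries
$E_{a,a+1}=F_{a+1,a}=\sqrt{a(N-a)}/N$, and let $Y=\operatorname{diag}(y_a)$.
These three matrices have operator norm at most $1$, and
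\begin{equation}\label{sl2}
N[E,F]=Y,\qquad N[Y,E]=2E,\qquad N[Y,F]=-2F.
\end{equation}
The matrix $L/N$ becomes $M_0=e^{-NF}Ee^{NF}=E+Y-F$.

For $t$ near $0$, write $G(t)=\exp(tNM_0^r)=G_-G_+$ with $G_-$ lower
unitriangular and $G_+$ upper triangular. Put
$M(t)=G_+M_0G_+^{-1}=G_-^{-1}M_0G_-$. Differentiating the factorization gives
$\dot G_+G_+^{-1}=N(M^r)_+$, where $X_+$ denotes the upper triangular part of
$X$, including the diagonal. With Proposition~\ref{minors}, this yields
\begin{equation}\label{lax}
\dot M=N\bigl[(M^r)_+,M\bigr],\qquad\dot\varphi_a=N(M^r)_{aa}.
\end{equation}

We bound the Taylor coefficients of $M$ independently of $N$. Let $P(s)$ be a
polynomial with nonnegative coefficients. Write $X\ll P$ if $X=\sum_wc_ww$,
summed over words $w$ in $E,F,Y$, where $\sum_w|c_w|s^{|w|}$ is bounded
coefficientwise by $P$. If $X\ll P$ and $\tilde X\ll\tilde P$, then
\[
\|X\|\le P(1),\qquad X\tilde X\ll P\tilde P,\qquad X_+\ll P,\qquad
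N[X,\tilde X]\ll2sP'\tilde P'.
\]
The third relation holds because each word is supported on a single diagonal.
For the fourth, the Leibniz rule and \eqref{sl2} write $N[w,\tilde w]$ as a sum
of $|w||\tilde w|$ words of length $|w|+|\tilde w|-1$, with coefficients of
absolute value at most $2$.

By induction, the coefficients of $M=\sum_jM_jt^j$ satisfy $M_j\ll U_j$, where
$U=\sum_jU_j(s)t^j$ is the formal solution of
\[
\partial_tU=2s\,\partial_s(U^r)\,\partial_sU,\qquad U(0,s)=3s.
\]
This equation does not involve $N$. By the Cauchy--Kovalevskaya theorem at
$(t,s)=(0,1)$, the series $\sum_jU_j(1)(2t_r)^j$ converges for some $t_r>0$.
Hence $M$ extends holomorphically to $|t|<2t_r$, with norm bounded in terms of
$r$ alone. The identity
\[
\Delta_i(G(t))=\exp\Bigl(N\sum_{a\le i}\int_0^t(M(u)^r)_{aa}\,du\Bigr)
\]
holds near $0$ by \eqref{lax}, and hence on the whole disc. So the minors do not
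vanish there, and they are positive for real $t$. The two estimates follow from
\eqref{lax}, Cauchy's inequality, and $(M_0^r)_{aa}=N^{-r}T_r(a)$.
\end{proof}

\subsection{The uniform limit shape}

The last two results control any fixed number of moments of $x$. This suffices
because $x$ is monotone.

\begin{lemma}\label{moments}
For each $\delta>0$ there are $\varepsilon>0$ and $r_0$ such that the following
holds for all $N$. If $f_1\ge\dots\ge f_N$, $\frac1N\sum_a|f_a|\le1$, and
\[
\Bigl|\frac1N\sum_a(f_a-y_a)\,y_a^r\Bigr|\le\varepsilon
\qquad(0\le r\le r_0),
\]
then $\frac1N\sum_a|f_a-y_a|\le\delta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples along which each of these
moments tends to $0$. If $N$ is constant along a subsequence, then $f\to y$
there, because a Vandermonde matrix is invertible. We may thus assume that
$N\to\infty$.

View $f$ as a nondecreasing step function on $[-1,1]$, equal to $f_a$ on the
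interval of length $2/N$ centered at $y_a$. Its $L^1$ norm is bounded, so the
Weierstrass theorem gives $\int(f(u)-u)\chi(u)\,du\to0$ for every continuous
$\chi$. Taking $\chi$ supported just to either side of a point and using
monotonicity, we find that $f(u)\to u$ locally uniformly on $(-1,1)$. In
particular, $f(u)$ eventually has the sign of $u$ for $|u|\ge1/2$. Taking $\chi$
equal to this sign for $|u|\ge1/2$, we deduce that $\int|f|\to\int|u|$. By
Scheff\'e's lemma $f(u)\to u$ in $L^1$, a contradiction.
\end{proof}

\begin{theorem}\label{uniform}
For each $\delta>0$ there are $C,c>0$ such that \eqref{introunif} holds for all
$k\ge1$ and $n\ge1$. In particular, if $k\to\infty$ and $n/k^2\to\infty$, then
$\sigma^{-1}\omega_\lambda(\sigma u)$ converges to $\Omega_\infty(u)$, uniformly
in $u$, in probability.
\end{theorem}

\begin{proof}
Here $m=3n/(N^2-1)$ and $\sigma=Nm$. We may assume that $n\ge KN^2$ for a large
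constant $K$ depending on $\delta$, since otherwise the bound is trivial once
$C\ge cK$. By Property~\ref{abacus},
\begin{equation}\label{size}
n\le N\ip{x,y}=\sum_{a<b}(x_a-x_b)\le n+\binom N2.
\end{equation}
Since $Nx_a=\sum_b(x_a-x_b)$, it follows that $N\sum_a|x_a|\le3n$. Thus $f=x/m$
satisfies $\frac1N\sum_a|f_a|\le1$. Set
\[
\theta_r=N^{-1-r}\ip{f-y,T_r}.
\]
We have $\theta_0=0$, and $\theta_r=0$ for $r>k$. Since $T_1=Ny$ and
$N\ip{my,y}=n$, \eqref{size} gives $|\theta_1|\le1/m$.

Let $2\le r\le k$, and take $\xi$ as in Proposition~\ref{toda}. All
$\ks_\mu(\xi)$ are positive by Lemma~\ref{positive}. Hence \eqref{tilt} and
Lemma~\ref{compare} give
\[
\EE_n\exp\Bigl(\sum_a\fl{x_a}\,\varphi_a(\xi)\Bigr)\le e^{3N^2}.
\]
By Proposition~\ref{toda}, the exponent on the left is at least
\[
tN^{1-r}\ip{x,T_r}-3C_rt^2n-C_rN^2.
\]
Since $\ip{y,T_r}=0$, the first term equals $tN^2m\theta_r$, and $N^2m\ge3n$.
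Applying Markov's inequality with both signs of $t$, we get for any
$\varepsilon'>0$ and $0<t\le t_r$,
\begin{equation}\label{tail}
\PP_n(|\theta_r|>\varepsilon')
\le2\exp\bigl((3+C_r)N^2-3t(\varepsilon'-C_rt)\,n\bigr).
\end{equation}
We fix $t$ so small that $C_rt<\varepsilon'$.

By \eqref{rodrigues}, $N^{-r}T_r$ is a polynomial in $y_a$ of degree $r$. Its
leading coefficient is $2^{-r}\binom{2r}r$, and its other coefficients are
polynomials in $1/N$. Thus $y_a^r$ is a combination of the $N^{-j}T_j$ with
$j\le r$, and the coefficients are bounded independently of $N$.

Choose $\varepsilon$ and $r_0$ for $\delta/2$ in Lemma~\ref{moments}. There is
then $\varepsilon'>0$, depending only on $\delta$, such that the hypotheses of
that lemma hold whenever $|\theta_r|\le\varepsilon'$ for all $r\le r_0$. Take
$K$ so large that $1/m\le\min(\varepsilon',\delta/2)$. By \eqref{profile}, the
event in \eqref{introunif} forces $|\theta_r|>\varepsilon'$ for some
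$2\le r\le\min(r_0,k)$. Summing \eqref{tail} over these $r$ proves the theorem.
\end{proof}

\begin{remark}
Suppose that $n\to\infty$ and $n\le(\frac1{16}-\varepsilon)k^2$. Under the
classical Plancherel measure, the first row and the first column have length
$(2+o(1))\sqrt n$ in probability \cite{VK}. With probability tending to $1$, all
hooks of $\lambda$ are then at most $k$. For such $\lambda$ we have
$\core(\lambda)=\lambda$ and $w_\lambda=d_\lambda=f^\lambda$. Hence $\PP_n$ is
within $o(1)$ of the classical measure in total variation, and it has the
classical limit shape. So $k^2$ cannot be replaced in Theorem~\ref{uniform} by
any function of smaller order.
\end{remark}

\section{Computability}

The formulas can be checked by hand when $k=3$. The states
$\emptyset,1,2,11,21,211$ have
$\ks_\lambda(0)=1,1,\frac12,\frac12,\frac13,\frac14$, and
Theorem~\ref{stationary} gives $\pi=\frac1{20}(3,4,3,3,4,3)$.

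Between successive visits to $\{2,11\}$, the chain takes four steps and produces
$R_2$ with probability $1/3$. Otherwise it takes three steps and produces $R_1$
or $R_3$. By conjugation symmetry each rectangle has frequency $1/10$, as in
Theorem~\ref{lln}. Renewal theory shows that $a_2$ has asymptotic variance
$27n/500$. Since $\ip{x,T_3}=2n-20a_2+O(1)$, the limiting variance of
$\ip{x,T_3}/\sqrt n$ is $108/5$, in agreement with \eqref{introvar}.

\begin{thebibliography}{dSRS}

\bibitem[AL]{AL} A. Ayyer and S. Linusson, \emph{Correlations in the
multispecies TASEP and a conjecture by Lam}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter
groups}, Springer, 2005.

\bibitem[BMS]{BMS} J. Blasiak, J. Morse and G. Seelinger, \emph{$K$-theoretic
Catalan functions}, Adv. Math. 404 (2022).

\bibitem[dSRS]{dSRS} B. de Smit, K. Rubin and R. Schoof, \emph{Criteria for
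complete intersections}, in Modular forms and Fermat's last theorem, Springer,
1997.

\bibitem[Dy]{Dy} M. Dyer, \emph{The nil Hecke ring and Deodhar's conjecture on
Bruhat intervals}, Invent. Math. 111 (1993).

\bibitem[IIM]{IIM} T. Ikeda, S. Iwao and T. Maeno, \emph{Peterson isomorphism in
$K$-theory and relativistic Toda lattice}, Int. Math. Res. Not. (2020).

\bibitem[Ke]{Ke} S. Kerov, \emph{Gaussian limit for the Plancherel measure of
the symmetric group}, C. R. Acad. Sci. Paris 316 (1993).

\bibitem[Ko]{Ko} B. Kostant, \emph{Flag manifold quantum cohomology, the Toda
lattice, and the representation with highest weight $\rho$}, Selecta Math. 2
(1996).

\bibitem[La]{Lam} T. Lam, \emph{The shape of a random affine Weyl group element
and random core partitions}, Ann. Probab. 43 (2015).

\bibitem[LLMS]{LLMS} T. Lam, L. Lapointe, J. Morse and M. Shimozono,
\emph{Affine insertion and Pieri rules for the affine Grassmannian}, Mem. Amer.
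Math. Soc. 208 (2010).

\bibitem[LP]{LP} T. Lam and P. Pylyavskyy, \emph{Combinatorial Hopf algebras and
$K$-homology of Grassmannians}, Int. Math. Res. Not. (2007).

\bibitem[LS]{LS} T. Lam and M. Shimozono, \emph{From quantum Schubert
polynomials to $k$-Schur functions via the Toda lattice}, Math. Res. Lett. 19
(2012).

\bibitem[LM1]{LM1} L. Lapointe and J. Morse, \emph{Tableaux on $k+1$-cores,
reduced words for affine permutations, and $k$-Schur expansions}, J. Combin.
Theory Ser. A 112 (2005).

\bibitem[LM2]{LM2} L. Lapointe and J. Morse, \emph{A $k$-tableau
characterization of $k$-Schur functions}, Adv. Math. 213 (2007).

\bibitem[LT]{LT} C. Lecouvey and P. Tarrago, \emph{Alcove random walks,
$k$-Schur functions and the minimal boundary of the $k$-bounded partition
poset}, Algebr. Comb. 4 (2021).

\bibitem[L\"O]{LO} S. Linusson and A. \"Ozdemir, \emph{The $k$-Plancherel
measure and a finite Markov chain}, arXiv:2512.24346.

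\bibitem[LoS]{LoSh} B. Logan and L. Shepp, \emph{A variational problem for
random Young tableaux}, Adv. Math. 26 (1977).

\bibitem[Ma]{Mac} I. G. Macdonald, \emph{Notes on Schubert polynomials}, LACIM,
Montr\'eal, 1991.

\bibitem[Mo]{Mo} J. Morse, \emph{Combinatorics of the $K$-theory of affine
Grassmannians}, Adv. Math. 229 (2012).

\bibitem[OS]{OS} A. Orlov and D. Scherbin, \emph{Hypergeometric solutions of
soliton equations}, Theoret. and Math. Phys. 128 (2001).

\bibitem[Ri]{Ri} K. Rietsch, \emph{Totally positive Toeplitz matrices and
quantum cohomology of partial flag varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Ro]{Ro} H. Rost, \emph{Non-equilibrium behaviour of a many particle
process: density profile and local equilibria}, Z. Wahrsch. Verw. Gebiete 58
(1981).

\bibitem[St]{St} R. Stanley, \emph{Irreducible symmetric group characters of
rectangular shape}, S\'em. Lothar. Combin. 50 (2003/04).

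\bibitem[Ta]{Ta} M. Takigiku, \emph{A Pieri formula and a factorization formula
for sums of $K$-theoretic $k$-Schur functions}, Algebr. Comb. 2 (2019).

\bibitem[TY]{TY} H. Thomas and A. Yong, \emph{Longest increasing subsequences,
Plancherel-type measure and the Hecke insertion algorithm}, Adv. Appl. Math. 46
(2011).

\bibitem[VK]{VK} A. Vershik and S. Kerov, \emph{Asymptotics of the Plancherel
measure of the symmetric group and the limiting form of Young tableaux}, Soviet
Math. Dokl. 18 (1977).

\bibitem[Ye]{Ye} D. Yeliussizov, \emph{Positive specializations of symmetric
Grothendieck polynomials}, Adv. Math. 363 (2020).

\end{thebibliography}
\end{document}
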